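\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Po}{P_\omega}
\newcommand{\Eo}{E_\omega}
\newcommand{\Pto}{P_{\tilde\omega}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp slowdown and speedup of transient RWRE]{Sharp asymptotics for slowdown, backtracking and speedup of transient random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a transient one-dimensional random walk in an i.i.d.\ environment, Fribergh, Gantert and Popov found the quenched probabilities of slowdown, and the quenched and annealed probabilities of backtracking and speedup, in the form $\exp(-n^{\beta+o(1)})$. We determine the logarithms of these probabilities up to a factor $1+o(1)$, under weaker assumptions and in a wider range. For the quenched slowdown the answer is an explicit minimum over the traps of the environment. In the non-lattice case we identify its limit law and its almost sure envelopes, and we compute the quenched and annealed speedup constants, which turn out to be different.
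\end{abstract}

\maketitle

\section{Introduction and results}

Let $\omega=(\omega_i)_{i\in\Z}$ be i.i.d.\ with values in $(0,1)$, with law $\PP$ and expectation $\EE$. Given $\omega$, the random walk in random environment (RWRE) $(X_n)$ jumps from $i$ to $i+1$ with probability $\omega_i$, and to $i-1$ otherwise. Its \emph{quenched} law started from $z$ is $\Po^z$, and we omit $z$ when $z=0$. The \emph{annealed} law is $\PA=\EE\Po$. Replacing $\omega_0$ by $1$ gives the walk reflected at the origin, with quenched law $\Pto$. The hitting time of $z$ is denoted by $T_z$.

Put $\rho_i=(1-\omega_i)/\omega_i$. Our standing assumptions are
\begin{gather}
\mu:=-\EE[\ln\rho_0]\in(0,\infty),\label{H1}\\
\EE[\rho_0^\kappa]=1\ \text{ and }\ \EE[\rho_0^\kappa\ln^+\rho_0]<\infty\quad\text{for some }\kappa>0.\label{H2}
\end{gather}
We speak of the \emph{non-lattice case} if $\ln\rho_0$ is not concentrated on any set $h\Z$. The walk is transient to the right, with a speed $v$ that is positive exactly when $\kappa>1$ \cite{Sol}. In the non-lattice case, $X_n$ is of order $n^\kappa$ for $\kappa<1$ and of order $n/\ln n$ for $\kappa=1$ \cite{KKS}.

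Fribergh, Gantert and Popov \cite{FGP} studied three kinds of deviations from this behaviour. They assume \eqref{H1}, \eqref{H2} and $\EE[\rho_0^{-\eps}]<\infty$ for some $\eps>0$, and prove the following.
\begin{itemize}
\item \emph{Slowdown.} For $0<\nu<1\wedge\kappa$, the quenched probability of $\{X_n<n^\nu\}$ or $\{T_{n^\nu}>n\}$ is $\exp(-n^{\beta+o(1)})$ with $\beta=(1-\frac\nu\kappa)\wedge\frac\kappa{\kappa+1}$. For the hitting time of the reflected walk, $\beta=1-\frac\nu\kappa$ instead. The annealed probabilities are $n^{\nu-\kappa+o(1)}$.
\item \emph{Backtracking.} For $0<\nu<1$, the probabilities of $\{T_{-n^\nu}<n\}$ and $\{X_n<-n^\nu\}$ have the same stretched exponential form with $\beta=\nu$, except that $\beta=\nu\vee\frac{\kappa}{\kappa+1}$ for the quenched position.
\item \emph{Speedup.} For $\kappa<\nu<1$, the event $\{X_n>n^\nu\}$ has $\beta=\frac{\nu-\kappa}{1-\kappa}$, both quenched and annealed.
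\end{itemize}

Buraczewski and Dyszewski \cite{BD} later found exact asymptotics for the annealed slowdown, and we do not return to it. For $\kappa>1$ and $0<w<v$, Gantert and Zeitouni \cite{GZ} and Ahn and Peterson \cite{AP} showed that $-n^{1/\kappa-1}\ln\Po[X_n<wn]$ oscillates between $0$ and $\infty$. Gantert and Peterson \cite{GP} obtained the exponent $\frac\kappa{\kappa+1}$ for $\Po[X_{2n}=0]$. For the diffusion in a drifted Brownian potential, Faraud \cite{Far} obtained limiting constants for the speedup, but only exponents for the quenched slowdown. To our knowledge, no equivalent of the logarithm was known for the stretched exponential probabilities of \cite{FGP}. We provide one for each of them.

Define the potential by $V(0)=0$ and $V(i)-V(i-1)=\ln\rho_i$, and let $\Pi_{i,j}=e^{V(j)-V(i)}$. For an interval $I\subset\Z$ and $k\in I$ put
\[
L_k^I=\sum_{i\in I,\,i\le k}\Pi_{i,k},\qquad R_k^I=\sum_{j\in I,\,j\ge k}\Pi_{k,j},\qquad \beta_k^I=L_k^IR_k^I .
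\]
We drop the superscript when $I=\Z$. When $\beta_k$ is large, $2\beta_k$ is close to the mean time needed to escape from a trap at $k$. The variables $L=L_0$ and $R=R_0$ are independent and have the same law. Let
\[
C_K=\frac{\EE[R^\kappa-(R-1)^\kappa]}{\kappa\,\EE[\rho_0^\kappa\ln\rho_0]},\qquad
A=2^\kappa\kappa\,C_K^2\,\EE[\rho_0^\kappa\ln\rho_0].
\]
By the theorem of Kesten and Goldie \cite[Theorem~4.1]{Gol},
\begin{equation}\label{KG}
\PP[R>r]\sim C_Kr^{-\kappa}\quad\text{as $r\to\infty$, in the non-lattice case.}
\end{equation}

We begin with the quenched slowdown. Let $x=x_n$ be an integer, and let $e^{-\LL_n}$ be one of the four probabilities below. The set $S$ consists of the sites that the walk may visit, and $d$ counts the directions in which $S$ is unbounded.
\[
\begin{array}{llll}
 & e^{-\LL_n} & S & d\\ \hline
\text{(S1)}\quad & \Pto[T_{x+1}>n]\quad & [0,x] & 0\\
\text{(S2)} & \Pto[X_n\le x] & [0,\infty) & 1\\
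\text{(S3)} & \Po[T_{x+1}>n] & (-\infty,x]\quad & 1\\
\text{(S4)} & \Po[X_n\le x] & \Z & 2
\end{array}
\]
We require $x\to\infty$ in (S1) and $x\ge0$ in (S2) and (S3). In (S4), $x$ may be negative. In these four problems we take $x\equiv n\pmod 2$. This loses nothing, since otherwise the event is the same as for $(n,x-1)$ or $(n+1,x)$. The time available for waiting in a trap is
\[
n'=n\ \ (\kappa<1),\qquad n'=n-Ax^+\ln n\ \ (\kappa=1),\qquad n'=n-x^+/v\ \ (\kappa>1).
\]

\begin{theorem}\label{T1}
{\bf Slowdown, quenched.} For $\PP$-a.e.\ $\omega$ the following holds. If $x^-=o(n)$ and
\begin{equation}\label{range}
x\le n^\kappa(\ln n)^{-3}\ \text{ when }\kappa\le1,\qquad \limsup x/n<v\ \text{ when }\kappa>1,
\end{equation}
then, in each of {\rm(S1)--(S4)},
\[
\LL_n\sim J_n:=\min_{k\in S}\Bigl\{V(k)^++\bigl(V(x)-V(k)\bigr)^++\frac{n'}{2\beta_k^S}\Bigr\}.
\]
In {\rm(S2)} and {\rm(S4)} the event $\{X_n\le x\}$ may be replaced by $\{X_n=x\}$.
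\end{theorem}

The quantity $J_n$ remains random in the limit. To describe it, put
\[
\Phi_n(y)=\frac{A}{(n')^\kappa}\Bigl(|x|\,y^\kappa+\frac{d\,y^{\kappa+1}}{\mu(\kappa+1)}\Bigr)\quad\text{for }y\ge0,
\]
and $\Phi_n(y)=0$ for $y<0$. Let $\ee$ be a standard exponential variable.

\begin{theorem}\label{T2}
{\bf Slowdown, fluctuations.} In the non-lattice case, the following holds in each of {\rm(S1)--(S4)}.

{\rm(i)} Let $x^-=O(n^{\kappa/(\kappa+1)})$. Suppose that $x^+=o(n^\kappa)$ if $\kappa<1$, and that $\liminf n'/n>0$ if $\kappa\ge1$. Then $\Phi_n(\LL_n-\mu x^-)\Rightarrow\ee$ in law under $\PP$.

{\rm(ii)} Let $x\sim wn^\nu$ with $w>0$, where either $0<\nu<1\wedge\kappa$, or $\nu=1<\kappa$ and $w<v$. Then $\PP$-a.s.
\[
\limsup_{n\to\infty}\frac{\Phi_n(\LL_n)}{\ln\ln n}=1,\qquad
\liminf_{n\to\infty}\,(\ln n)^\gamma\Phi_n(\LL_n)=\begin{cases}0,&\gamma\le1,\\ \infty,&\gamma>1.\end{cases}
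\]
\end{theorem}

For $x\sim n^\nu$, the setting of \cite{FGP}, part (i) gives Weibull limits:
\begin{align*}
\frac{\LL_n}{n^{1-\nu/\kappa}}&\Rightarrow\Bigl(\frac{\ee}{A}\Bigr)^{1/\kappa}&&\text{if $d=0$ or $\nu>\tfrac\kappa{\kappa+1}$},\\
\frac{\LL_n}{n^{\kappa/(\kappa+1)}}&\Rightarrow\Bigl(\frac{\mu(\kappa+1)\,\ee}{dA}\Bigr)^{1/(\kappa+1)}&&\text{if $d\ge1$ and $\nu<\tfrac\kappa{\kappa+1}$}.
\end{align*}
The second limit, with $d=2$, also holds for $-\ln\Po[X_n=0]$ along even $n$. For $\nu=1<\kappa$, part (ii) gives the size of the oscillations found in \cite{GZ,AP}.

For backtracking, let $\mu_a=-\ln\min_{0\le s\le1}\EE[\rho_0^s]$. Jensen's inequality shows that $\mu_a<\mu$.

\begin{theorem}\label{T3}
{\bf Backtracking.} Let $x\to\infty$ and $x=o(n)$. Then
\[
-\ln\Po[T_{-x}\le n]\sim\mu x\quad\PP\text{-a.s.},\qquad -\ln\PA[T_{-x}\le n]\sim\mu_ax.
\]
The event may be replaced by $\{X_n\le-x\}$ in the first statement if $x\ge n^\nu$ for some $\nu>\frac\kappa{\kappa+1}$, and in the second if $x/\ln n\to\infty$.
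\end{theorem}

For smaller $x$, the quenched probability of $\{X_n\le-x\}$ is given by Theorems~\ref{T1} and~\ref{T2}.

For the speedup, let $g_q(y)=\ln(1+y)$ and $g_a(y)=y/(1+y)$. For $*\in\{q,a\}$ put
\[
\Lambda_*(u)=\EE\bigl[g_*(uLR)-g_*(u(L-1)R)\bigr],\qquad \II_*=\sup_{\lambda>0}\{x\Lambda_*(2\lambda)-\lambda n\}.
\]

\begin{theorem}\label{T4}
{\bf Speedup.} Let $\kappa<1$, $x=o(n)$ and $r_n:=(x/n^\kappa)^{1/(1-\kappa)}\to\infty$. Then $\II_a\asymp\II_q\asymp r_n$, and, with or without reflection,
\begin{align}
-\ln\PA[X_n\ge x]\sim-\ln\PA[T_x\le n]&\sim\II_a,\label{spa}\\
-\ln\Po[X_n\ge x]\sim-\ln\Po[T_x\le n]&\sim\II_q.\label{spq}
\end{align}
Here \eqref{spq} holds in $\PP$-probability. It holds $\PP$-a.s.\ if $r_n/\ln\ln n\to\infty$, and it a.s.\ fails if $r_n/\ln\ln n\to0$. In the non-lattice case,
\[
\II_q\sim\frac{1-\kappa}{\kappa}\bigl(A\,\Gamma(1+\kappa)\Gamma(1-\kappa)\bigr)^{\frac1{1-\kappa}}r_n,\qquad
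\II_a\sim\kappa^{\frac1{1-\kappa}}\,\II_q .
\]
\end{theorem}

Theorems~\ref{T1}, \ref{T3} and~\ref{T4} include lattice laws, and no negative moment of $\rho_0$ is needed anywhere. Two cases are left open. For $\kappa\le1$ and $x>n^\kappa(\ln n)^{-3}$ we describe the slowdown only in law. As in \cite{FGP}, we do not treat the speedup for $\kappa=1$.

Several ingredients come from earlier work. The strategies behind $J_n$, and the use of reversibility for moves to the left, are those of \cite{FGP}. The Poisson description of deep traps was developed in \cite{ESZ,ESTZ,DG,PS}, and the constant $A$ appears in the stable limit of \cite{ESZ}. The spectral form of passage times goes back to Karlin and McGregor \cite{KM}; see also \cite{Fill}. Hardy inequalities for birth and death chains are developed in \cite{Mic}. The change of environment used for Theorem~\ref{T3} is in the spirit of \cite{CGZ}. Finally, the polynomial $Q_I$ of Section~\ref{s4} is the partition function of a random field Ising chain. The $u^\kappa$ singularity of its free energy was predicted by Derrida and Hilhorst \cite{DH}, and proved for compactly supported $C^1$ densities in \cite{GGG}. We derive what we need of this under \eqref{H1} and \eqref{H2}.

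Section~\ref{s2} collects basic facts and shows that a block of the environment acts as a single trap. Section~\ref{s3} finds the law of that trap, and Section~\ref{s4} relates it to the spectrum of the confined walk. Slowdown, backtracking and speedup are treated in Sections~\ref{s5}, \ref{s6} and~\ref{s7}. The positive constants $c,C$ change from line to line, and depend only on the law of $\omega_0$ and on fixed parameters. In almost sure statements, the terms $o(\cdot)$ and $O(\cdot)$ may depend on $\omega$.

\section{More notations and some basic facts}\label{s2}

Intervals are sets of consecutive integers, and $|I|$ is the cardinality of $I$. The edge $\{j,j+1\}$ has conductance $e^{-V(j)}$, so that $\pi(j)=e^{-V(j)}+e^{-V(j-1)}$ is reversible. At a reflecting site the second term is dropped. For $y\le z$ we have the standard formulas (see \cite{Zei})
\begin{equation}\label{basic}
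\Po^z[T_y<\infty]=\frac{\sum_{j\ge z}e^{V(j)}}{\sum_{j\ge y}e^{V(j)}}\le\Pi_{y,z}R_z,\qquad \Eo^y[T_z]=\sum_{j=y}^{z-1}(2L_j-1).
\end{equation}
A reflection at $a\le y$ replaces $L_j$ by $L_j^{[a,\infty)}$.

By convexity, $\EE[\rho_0^s]<1$ for $0<s<\kappa$. We fix $s_0=1\wedge\frac\kappa2$ and write $A_0=2^{-\kappa}A$. We shall use Harris' inequality: nonnegative decreasing functions of the independent variables $\rho_i$ are positively correlated.

\begin{lemma}\label{tail}
We have $cr^{-\kappa}\le\PP[R>r]\le Cr^{-\kappa}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Cram\'er's estimate $\PP[\max_{k\ge0}V(k)>h]\asymp e^{-\kappa h}$ holds under \eqref{H1} and \eqref{H2}, for lattice laws as well (see \cite[Section~2]{FGP}). It gives the lower bound.

Let $n_j$ be the number of $k\ge0$ with $e^{V(k)}\in(re^{-j-1},re^{-j}]$. If $R>r$, then either $\max_{k\ge0} e^{V(k)}>r$, or $n_j>e^{j/2}/3$ for some $j\ge0$. Since $\PP[V(k)\ge-1]\le Ce^{-ck}$, the Markov property at the first such $k$ gives $\PP[n_j>m]\le C(re^{-j})^{-\kappa}e^{-cm}$. Summing over $j$ gives the upper bound.
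\end{proof}

Let $\alpha_k^I=(L_k^I-1)R_k^I$. Thus $\beta_k^I$ is the sum of $\Pi_{i,j}$ over $i\le k\le j$ in $I$, and $\alpha_k^I$ is the sum over $i<k\le j$. For finite $I$ define, with all indices in $I$,
\[
M(I)=\max_k\beta_k^I,\qquad W(I)=\sum_{i\le j}\Pi_{i,j},\qquad \eta(I)^2=\sum_{i\le j<i'\le j'}\Pi_{i,j}\Pi_{i',j'}.
\]
These are increasing functions of $I$ and of the $\rho_i$. The next lemma is deterministic. It says that $I$ contains at most one trap of size much larger than $\eta(I)$.

\begin{lemma}\label{one}
Write $W=W(I)$ and $\eta=\eta(I)$. Then $M(I)\le W\le M(I)+2\eta$. Moreover, if $g(0)=0$, then
\[
\Bigl|g(W)-\sum_{k\in I}\bigl(g(\beta_k^I)-g(\alpha_k^I)\bigr)\Bigr|\le|I|\sup_{\substack{y,y'\in[0,W]\\|y-y'|\le2\eta}}|g(y)-g(y')|.
\]
\end{lemma}

\begin{proof}
Let $I=[a,b]$, $W_{<k}=W([a,k-1])$ and $W_{>k}=W([k+1,b])$, so that $W=W_{<k}+\beta_k^I+W_{>k}$. Let $l$ be the largest $k\in I$ with $W_{<k}\le\eta$. If $l<b$, then $W_{<l+1}>\eta$ and $W_{<l+1}W_{>l}\le\eta^2$. So $W_{>l}\le\eta$ in all cases, which proves the first claim.

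Since $\alpha_a^I=0$, the expression in the second claim equals
\[
g(W)-g(\beta_l^I)-\sum_{a<k\le l}\bigl(g(\beta_{k-1}^I)-g(\alpha_k^I)\bigr)-\sum_{l<k\le b}\bigl(g(\beta_k^I)-g(\alpha_k^I)\bigr).
\]
In the first sum $\beta_{k-1}^I-\alpha_k^I=L_{k-1}^I\le W_{<l}$, and in the second $\beta_k^I-\alpha_k^I=R_k^I\le W_{>l}$.
\end{proof}

\section{Estimates on the environment}\label{s3}

Let $\Delta_k(r)$ be the sum of $\Pi_{i,j}$ over $i\le k\le j$ with $j-i\ge r$. Subadditivity of $y\mapsto y^{s_0}$ gives
\begin{equation}\label{long}
\EE[\Delta_k(r)^{s_0}]\le Ce^{-cr}.
\end{equation}
Let $|I|=\ell$. Every term of $W(I)$ and of $\eta(I)^2$ has $\kappa$-th moment $1$. Hence
\begin{equation}\label{crude}
\PP[W(I)>r]\le\ell^{2\kappa+2}r^{-\kappa},\qquad\PP[\eta(I)>r]\le\ell^{4\kappa+4}r^{-2\kappa}.
\end{equation}
If $\kappa<1$, we fix $p\in(\kappa,1\wedge2\kappa)$, and for the same reason $\EE[\eta(I)^p]\le\ell^4$. Also, $W(I)\le\sum_{k\in I}L_k$, and by Lemma~\ref{tail}
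\begin{equation}\label{sumL}
\PP\Bigl[\sum_{k\in I}L_k>r\Bigr]\le\ell\,\EE\Bigl[1\wedge\frac Lr\Bigr]\le\begin{cases}C\ell r^{-\kappa},&\kappa<1,\ r>0,\\ C\ell r^{-1}\ln r,&\kappa=1,\ r\ge2.\end{cases}
\end{equation}
The same lemma provides $D>2$ such that $\PP[2r<R\le Dr]\ge cr^{-\kappa}$ for all $r\ge1$.

\begin{proposition}\label{key}
Let $g\in C^1[0,\infty)$ be nondecreasing, with $g(0)=0$. Suppose that either {\rm(A)} $g'$ has compact support in $(0,\infty)$, or {\rm(B)} $\kappa<1$ and $g'(y)\le1/(1+y)$. Put
\[
N_g(t)=\EE\bigl[g(LR/t)-g((L-1)R/t)\bigr].
\]

{\rm(i)} We have $N_g(t)\le Ct^{-\kappa}$. If $g'>0$ on $[2,D]$, then $N_g(t)\ge ct^{-\kappa}$ for large $t$. In the non-lattice case, $t^\kappa N_g(t)\to A_0\int_0^\infty g'(y)y^{-\kappa}\,dy$ as $t\to\infty$.

{\rm(ii)} There is $\delta_0>0$ such that, as $t\to\infty$ and uniformly in $(\ln t)^3\le|I|\le t^{\delta_0}$,
\[
\EE\bigl[g(W(I)/t)\bigr]=|I|\bigl(N_g(t)+o(t^{-\kappa})\bigr).
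\]
\end{proposition}

\begin{proof}
(i) With $h(y)=yg'(y)$,
\begin{equation}\label{intrep}
N_g(t)=\EE\int_{L-1}^Lh(yR/t)\,\frac{dy}y .
\end{equation}
We have $h\le\bar h$, where $\bar h=C\mathbf 1_{[c,\infty)}$ in case (A) and $\bar h(y)=y\wedge1$ in case (B). In both cases $\EE[\bar h(R/r)]\le Cr^{-\kappa}$ for all $r>0$. Furthermore $\int_{L-1}^Ly^{\kappa-1}dy\le C(1+L^{(\kappa-1)^+})$, which is integrable. As $L$ and $R$ are independent, the upper bound follows. The same bound holds with $(L_k^I,R_k^I)$ in place of $(L,R)$. The lower bound follows from \eqref{intrep} and the choice of $D$.

In the non-lattice case, \eqref{KG} gives $r^\kappa\EE[h(R/r)]\to\kappa C_K\int g'(y)y^{-\kappa}dy$. By dominated convergence, $t^\kappa N_g(t)$ tends to $C_K\EE[L^\kappa-(L-1)^\kappa]\int g'(y)y^{-\kappa}dy$. The constant in front of the integral is $A_0$.

(ii) Let $\ell=|I|$, and apply Lemma~\ref{one} to $g(\cdot/t)$. In case (A), its right-hand side vanishes unless $W>ct$, and it is at most $C\ell(1\wedge\eta/t)$. So its mean is at most
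\[
C\ell\bigl(t^{-1/4}\PP[W>ct]+\PP[\eta>t^{3/4}]\bigr).
\]
In case (B), $g$ is $p$-H\"older, and the mean is at most $C\ell\,\EE[(\eta/t)^p]\le C\ell^5t^{-p}$. By \eqref{crude}, both bounds are $o(\ell t^{-\kappa})$ if $\delta_0$ is small.

It remains to compute the mean of $g(\beta_k^I/t)-g(\alpha_k^I/t)$. Suppose that $k$ is at distance at least $(\ln t)^2$ from both ends of $I$. Then $\beta_k-\beta_k^I$ and $\alpha_k-\alpha_k^I$ are at most $\Delta_k((\ln t)^2)$. Since $g$ is $s_0$-H\"older, \eqref{long} shows that the mean is $N_g(t)+o(t^{-\kappa})$. Each of the $O((\ln t)^2)$ remaining sites contributes $O(t^{-\kappa})$, by the proof of (i).
\end{proof}

\begin{proposition}\label{max}
There are constants $0<A_-\le A_+<\infty$, both equal to $A_0$ in the non-lattice case, such that if $t\to\infty$ and $|I|/(\ln t)^4\to\infty$, then
\[
e^{-(A_++o(1))|I|t^{-\kappa}}\le\PP\Bigl[\max_{k\in I}\beta_k\le t\Bigr]\le\PP[M(I)\le t]\le e^{-(A_-+o(1))|I|t^{-\kappa}}.
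\]
\end{proposition}

\begin{proof}
Let $\ell=\lfloor(\ln t)^4\rfloor$. Squeeze an indicator function between two functions of type (A). By Proposition~\ref{key}, if $|B|\sim\ell$ and $t'\sim t$, then $\PP[W(B)>t']$ lies between $(A_-+o(1))\ell t^{-\kappa}$ and $(A_++o(1))\ell t^{-\kappa}$.

Now let $|B|=\ell$. Since $\PP[\eta(B)>t^{3/4}]=o(t^{-\kappa})$, Lemma~\ref{one} transfers the lower bound to $\PP[M(B)>t]$. If $B^+$ is $B$ enlarged by $(\ln t)^2$ on both sides, then
\[
\max_{k\in B}\beta_k\le W(B^+)+\sum_{k\in B}\Delta_k((\ln t)^2).
\]
So \eqref{long} transfers the upper bound to $\PP[\max_{k\in B}\beta_k>t]$. Finally, cut $I$ into blocks of length $\ell$. The last inequality of the statement follows by independence, and the first by Harris' inequality.
\end{proof}

\begin{lemma}\label{as}
For $\PP$-a.e.\ $\omega$, every $\eps>0$ and all large $N$, the following hold.
\begin{itemize}
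\item[(i)] $V(j)-V(i)\le-c(j-i)+C\ln N$ whenever $i\le j$ and $|i|\wedge|j|\le2N$. Consequently $\rho_k,L_k,R_k\le N^C$ for $|k|\le2N$, and $\sum_{|k|\le2N}\Delta_k((\ln N)^2)\le1$.
\item[(ii)] $\max_{|k|\le N}\beta_k^\kappa\le N(\ln N)^{1+\eps}$. Also, $M(I)\ge N^{1/\kappa-\eps}$ if $0\in I$ and $|I|\ge N$.
\item[(iii)] $\eta(B)\le N^{3/(4\kappa)}$ for all intervals $B\subset[-N,N]$ with $|B|\le(\ln N)^4$.
\item[(iv)] If $\kappa\le1$, then $\sum_{|k|\le N}L_k\le(N(\ln N)^{5/2})^{1/\kappa}$.
\end{itemize}
Moreover, for every $K$ there are infinitely many $N$ with
\begin{equation}\label{io}
M([N,2N))^\kappa\ge KN\ln N,
\end{equation}
and the same is true for $(-2N,-N]$.
\end{lemma}

\begin{proof}
Choose $c$ with $\EE[\rho_0^{s_0}]=e^{-cs_0}$. The maximal inequality for martingales gives $\PP[\sup_{j\ge0}(V(j)+cj)>h]\le e^{-s_0h}$, and likewise to the left. A union bound and the Borel--Cantelli lemma give (i).

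For (ii), (iii) and (iv), apply the Borel--Cantelli lemma along $N=2^i$, using Proposition~\ref{max}, \eqref{crude} and \eqref{sumL} respectively, and interpolate by monotonicity. In the second part of (ii), note that $I$ contains $[0,N/2)$ or $(-N/2,0]$. The events \eqref{io} for $N=2^i$ are independent and have probability of order $1/i$.
\end{proof}

\section{Bounds on the probability of confinement}\label{s4}

Let $I=[a,b]$ with $|I|\ge2$. We write $P_I^y$ and $E_I^y$ for the walk started from $y$ and reflected at $a$, and $G_I$ for the restriction of its transition matrix to $I$. The spectrum of $G_I$ is real, symmetric about $0$ and contained in $(-1,1)$. Let $\theta_1\ge\theta_2\ge\cdots$ be the positive eigenvalues, and put $\tau_i=\tau_i(I)=\theta_i^2/(1-\theta_i^2)$. Define
\[
Q_I(u)=\sum_{\mathcal F}\ \prod_{[i,j]\in\mathcal F}u\,\Pi_{i,j},
\]
where $\mathcal F$ runs over all families of pairwise disjoint intervals $[i,j]\subset I$ with $i<j$. The empty family contributes $1$, and $Q_I=1$ if $|I|\le1$.

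\begin{proposition}\label{poly}
We have $Q_I(u)=\prod_i(1+u\tau_i)$. For $y\in I$ and $0<\zeta\le1$,
\begin{equation}\label{gf}
E_I^y\bigl[\zeta^{T_{b+1}-(b+1-y)}\bigr]=\frac{Q_{[a,y-1]}(1-\zeta^2)}{Q_I(1-\zeta^2)}.
\end{equation}
In particular, under $P_I^a$ the time $T_{b+1}$ has the law of $|I|+2\sum_i\mathcal G_i$, where the $\mathcal G_i$ are independent geometric variables on $\{0,1,\dots\}$ with means $\tau_i$. Moreover,
\begin{equation}\label{taus}
\sum_i\tau_i=W(I)-|I|,\qquad\tau_i\le\eta(I)\ \text{ for }i\ge2,\qquad\sum_i\tau_i^2\le2\sum_{k\in I}\beta_k^IR_k^I.
\end{equation}
\end{proposition}

\begin{proof}
Write $Q_k=Q_{[a,k]}$. Considering the interval that ends at $k$, we find $Q_k-Q_{k-1}=u\sum_{a\le i<k}\Pi_{i,k}Q_{i-1}$. For $k>a$ this equals $\rho_k(Q_{k-1}-Q_{k-2}+uQ_{k-2})$. With $u=1-\zeta^2$ it follows that
\[
\omega_kQ_k+(1-\omega_k)\zeta^2Q_{k-2}=Q_{k-1}.
\]
Hence $\zeta^{m-X_m}Q_{X_m-1}$ is a martingale up to time $T_{b+1}$, and \eqref{gf} follows. Expanding a tridiagonal determinant shows that $\det(1-\zeta G_I)$ and $\omega_{a+1}\cdots\omega_bQ_I(1-\zeta^2)$ satisfy the same recursion in $b$, with the same initial values. As $Q_I(0)=1$, we obtain
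\[
Q_I(1-\zeta^2)=\prod_i\frac{1-\zeta^2\theta_i^2}{1-\theta_i^2}=\prod_i(1+u\tau_i).
\]

Comparing the coefficients of $u$ and $u^2$ gives $\sum\tau_i=W(I)-|I|$ and $\tau_1\tau_2\le\eta(I)^2$. It also shows that $\sum\tau_i^2$ is the sum of $\Pi_{i,j}\Pi_{i',j'}$ over ordered pairs of intersecting intervals. The pairs whose leftmost common point is $k$ contribute at most $(\beta_k^I)^2-(\alpha_k^I)^2\le2\beta_k^IR_k^I$.
\end{proof}

\begin{proposition}\label{eig}
{\rm(i)} Let $k\in I$. The transition matrix of $\Po$ restricted to $I$ has largest eigenvalue at least
\[
1-\frac{1+\Pi_{a-1,k}R_k^I}{2\beta_k^I-2}.
\]
For $G_I$ the same holds with numerator $1$. In particular $\tau_1(I)\ge M(I)-2$.

{\rm(ii)} $\PP$-a.s., $\tau_1(I)\sim M(I)$ as $|I|\to\infty$, uniformly over intervals $I\ni0$.
\end{proposition}

\begin{proof}
The Dirichlet form and the squared norm in $L^2(\pi)$ of a function $f$ are
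\[
\sum_je^{-V(j)}(f(j)-f(j+1))^2\qquad\text{and}\qquad\sum_je^{-V(j)}(f(j)^2+f(j+1)^2).
\]
For the walk reflected at $a$, both sums run over $j\ge a$. Note also that
\[
\frac1{2(1-\theta_1)}-1\le\tau_1\le\frac1{2(1-\theta_1)}.
\]

(i) Take $f(z)=\sum_{j=z\vee k}^be^{V(j)}$ on $I$ and $f=0$ elsewhere, and let $\Sigma=f(k)$. The Dirichlet form is $\Sigma(1+\Pi_{a-1,k}R_k^I)$, or $\Sigma$ with reflection. The terms $a\le j\le k$ show that the squared norm is at least $2\Sigma(\beta_k^I-1)$.

(ii) Let $H$ be the matrix with entries $\Pi_{i,j}^{1/2}\mathbf 1\{i\le j\}$, for $i,j\in I$. Given $f$ with $f(b+1)=0$, put $h(j)=e^{-V(j)/2}(f(j)-f(j+1))$. For the reflected walk, the Dirichlet form is $\|h\|^2$ and the squared norm is $\|Hh\|^2+\|(H-1)h\|^2$, in Euclidean norms. The operator norm of a nonnegative matrix increases with its entries. Therefore $\tau_1\le\|H\|^2$.

Let $N=|I|$, and write $H=H'+H''$, where $H''$ contains the entries with $j-i\ge(\ln N)^2$. By Lemma~\ref{as}(i), the Hilbert--Schmidt norm of $H''$ is at most $1$. Let $\ell=\lfloor(\ln N)^4\rfloor$. For each of the $\ell$ partitions of $\Z$ into blocks of length $\ell$, take the block diagonal part of $H$. The average of these matrices dominates $(1-(\ln N)^2/\ell)H'$ entrywise, and a block $B$ has Hilbert--Schmidt norm $W(B)^{1/2}$. By Lemmas~\ref{one} and~\ref{as}(iii),
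\[
\|H'\|^2\le(1+o(1))\max_{B\subset I,\ |B|\le\ell}W(B)\le(1+o(1))\bigl(M(I)+2N^{3/(4\kappa)}\bigr).
\]
By Lemma~\ref{as}(ii), this is $(1+o(1))M(I)$. The lower bound is in (i).
\end{proof}

Put $\sigma=\sigma(I)=\tau_1^{-1}\sum_i(\tau_i+\tau_i^2)$. If $\tau_1\ge1$, then $\tau_1\le\sigma\le2W(I)$.

\begin{proposition}\label{chern}
For $\eps\in(0,1)$ there is $C_\eps\ge1$ such that the following holds when $\tau_1\ge C_\eps$. If $0<\lambda\le(1-\eps)/(2\tau_1)$ and $y\le z$ are in $I$, then for all $m\ge0$
\begin{equation}\label{kernel}
G_I^m(y,z)\le\exp\bigl(-\lambda(m-E_I^y[T_z]-C_\eps\sigma)\bigr).
\end{equation}
If $\hat n:=n-E_I^a[T_{b+1}]\ge0$, then
\begin{equation}\label{twosided}
\frac12\exp\Bigl(-\frac{\hat n+7\sigma}{2\tau_1}\Bigr)\le P_I^a[T_{b+1}>n]\le\exp\Bigl(-\frac{(1-\eps)(\hat n-C_\eps\sigma)}{2\tau_1}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $u=e^{2\lambda}-1$. For $\tau_1$ large we have $u\tau_1\le1-\eps/2$, and hence $\theta_1\le e^{-\lambda}$. By Proposition~\ref{poly},
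\[
\ln E_I^a[e^{\lambda T_{b+1}}]-\lambda E_I^a[T_{b+1}]=\sum_i\bigl(-\ln(1-u\tau_i)-2\lambda\tau_i\bigr)\le C_\eps\lambda\sigma.
\]
This gives the upper bound in \eqref{twosided}. The left-hand side is additive over the independent passages from $a$ to $y$, from $y$ to $z$ and from $z$ to $b+1$. Each of the three terms is nonnegative, so the middle one obeys the same bound. Decomposing at $T_z$ and using $G_I^j(z,z)\le\theta_1^j\le e^{-\lambda j}$, we get $G_I^m(y,z)\le e^{-\lambda m}E_I^y[e^{\lambda T_z}]$. This proves \eqref{kernel}.

The variable $T_{b+1}-2\mathcal G_1$ has variance at most $4\sigma\tau_1\le4\sigma^2$. So with probability at least $1/2$ it is at least its mean minus $3\sigma$. Now use $P[2\mathcal G_1>r]\ge\exp(-(r+2)/(2\tau_1))$ with $r=\hat n+2\tau_1+3\sigma$.
\end{proof}

\section{Quenched slowdown}\label{s5}

The three terms of $J_n$ are the costs of reaching a trap at $k$, of going from there to $x$, and of waiting in the trap. Only moves to the left have a significant cost.

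Fix $\nu_0<\nu_1$ in $(\frac\kappa{\kappa+1},1\wedge\kappa)$. We first prove Theorem~\ref{T1} for $x\ge-n^{\nu_0}$; the remaining case is in Section~\ref{s6}. We set $1/v=0$ if $\kappa\le1$. Under \eqref{range} we then have $n'=n-x^+/v+o(n)$ and $n'\asymp n$.

Let $p_m(y,z)$ be the probability that the walk under consideration goes from $y$ to $z$ in $m$ steps without leaving $S$. Then $e^{-\LL_n}=\sum_{y\le x}p_n(0,y)$. We bound this sum from above, and its term $p_n(0,x)$ from below.

\subsection{Costs and durations of the journeys}

Let $U(y,z)=(V(z)-V(y))^+$. For $|y|\le2n$, Lemma~\ref{as}(i) gives $\ln\pi(y)=-V(y)+O(\ln n)$. For $|y|\wedge|z|\le2n$ it gives
\begin{equation}\label{U}
U(y,z)=O(\ln n)\ \text{ if }y\le z,\qquad U(y,z)\ge c(y-z)-C\ln n\ \text{ if }y\ge z.
\end{equation}
Hence, for $y\ge z$ in $S\cap[-2n,2n]$, reversibility reads
\begin{equation}\label{rev}
p_m(y,z)=p_m(z,y)\,e^{-U(y,z)+O(\ln n)}.
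\end{equation}
The same holds for the walk killed outside any smaller interval.

We claim that
\begin{equation}\label{sizeJ}
\ln n\ll J_n\ll n,\qquad\text{and}\qquad J_n=O(n^{\nu_0})\ \text{ if }d\ge1.
\end{equation}
Let $N=n^\kappa(\ln n)^{-3}$ if $\kappa\le1$, and $N=n$ otherwise. For $|k|>2N$ we have $U(0,k)+U(k,x)\gg\ln n$ by \eqref{U}. For $|k|\le2N$ we have $n/\beta_k\gg\ln n$ by Lemma~\ref{as}(ii). This gives the lower bound.

If $d=0$, then $J_n\le n/M([0,x])+O(\ln n)=o(n)$. If $d\ge1$, then $S$ contains $[0,n^{\nu_0}]$ or $[-n^{\nu_0},0]$. By Lemma~\ref{as}(ii), this interval contains a site $k$ with $n/\beta_k^S\le n^{1-\nu_0/\kappa+o(1)}=o(n^{\nu_0})$. Its travel costs are $O(n^{\nu_0})$, by \eqref{U} and the law of large numbers for $V$. This proves \eqref{sizeJ}.

Let $D_n=S\cap[-n^{\nu_1},x^++n^{\nu_1}]$. For every $\eps>0$, uniformly in $y\le z$ in $D_n$,
\begin{equation}\label{times}
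\sum_{j=y}^{z-1}(2L_j-1)=\frac{z-y}v+o(n),\qquad P^y\Bigl[\Bigl|T_z-\frac{z-y}v\Bigr|\le\eps n\Bigr]\to1,
\end{equation}
where $P^y$ is $\Po^y$ or $\Pto^y$. For $\kappa\le1$ this follows from Lemma~\ref{as}(iv), \eqref{basic} and Markov's inequality. For $\kappa>1$ the first part is the ergodic theorem, since $\EE[2L-1]=1/v$. The second part follows, for $y\ge0$, from the almost sure convergence $T_z/z\to1/v$ \cite{Sol}. This convergence persists under reflection, which only deletes finitely many steps. For $y<0$, the passage from $y$ to $0$ has mean duration $o(n)$.

\subsection{Upper bound for the probability of slowdown}

A path that leaves $D_n$ but not $S$, and ends at $y\le x$, must move $n^{\nu_1}$ sites to the left at some stage. Such paths exist only if $d\ge1$. By \eqref{U} and \eqref{rev} they have total probability at most $n^Ce^{-cn^{\nu_1}}$, which is negligible by \eqref{sizeJ}.

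Now fix an interval $I_0\subset D_n$ containing $0$, and a point $y\le x$ in $I_0$. There are at most $Cn^3$ such choices. Consider the paths of length $n$ from $0$ to $y$ whose range is exactly $I_0$. Let $I=(I_0\cup[-\ln n,\ln n])\cap S$. Then $|I|\to\infty$, and so $\tau_1(I)\sim M(I)\to\infty$, uniformly in $I_0$.

We also have $\sigma(I)=o(n)$. For $\kappa\le1$ this follows from $\sigma\le2W(I)$ and \eqref{times}. For $\kappa>1$, \eqref{taus} gives
\[
\sigma(I)\le\frac{W(I)}{\tau_1}+C\sum_{|k|\le2n}R_k\Bigl(1\wedge\frac{\beta_k}{M(I)}\Bigr),
\]
which is $o(n)$ by the ergodic theorem, since $\EE[R]<\infty$.

Fix a small $\eps>0$, and let $\lambda=(1-2\eps)/(2M(I))$. The kernel $p^I$ of the walk killed outside $I$ is bounded entrywise by $G_I$. By \eqref{kernel} and \eqref{U}, \eqref{rev}, \eqref{times}, for all $z,z'\in I$ and $m\le n$,
\[
p_m^I(z,z')\le n^C\exp\Bigl(-U(z,z')-\lambda\Bigl(m-\frac{|z-z'|}v-o(n)\Bigr)\Bigr).
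\]

Choose $k\in I$ with $\beta_k^I=M(I)$, and let $z$ be the point of $I_0$ nearest to $k$. Either $z=k$, or both points lie in $[-\ln n,\ln n]$. In both cases $V(z)-V(k)=O(\ln n)$. Our paths all visit $z$, so their probability is at most
\[
\sum_{m\le n}p_m^I(0,z)p_{n-m}^I(z,y)\le n^C\exp\Bigl(-U(0,z)-U(z,y)-\lambda\Bigl(n-\frac{|z|+|z-y|}v-o(n)\Bigr)\Bigr).
\]
By \eqref{U},
\[
|z|+|z-y|=y+2z^-+2(z-y)^+\le x^++C\bigl(U(0,z)+U(z,y)+\ln n\bigr).
\]
Since $y\le x$, we also have $U(z,y)\ge U(z,x)-C\ln n$. As $\lambda\to0$ and $\beta_k^I\le\beta_k^S$, the probability above is at most
\[
\exp\Bigl(-(1-3\eps)\Bigl(U(0,k)+U(k,x)+\frac{n'}{2\beta_k^S}\Bigr)+O(\ln n)\Bigr)\le e^{-(1-3\eps)J_n+O(\ln n)}.
\]
Summing over $I_0$ and $y$, and using \eqref{sizeJ}, we obtain $\liminf\LL_n/J_n\ge1$.

\subsection{Lower bound for the probability of slowdown}

Let $k$ attain the minimum in $J_n$. By \eqref{U} and \eqref{sizeJ}, the site $k$ is within distance $O(n^{\nu_0})$ of $[0,x^+]$, and $\beta_k^S\to\infty$.

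Let $h=C_1\ln n$ with $C_1$ large. Let $B=[a,b]$ be the largest interval of $S$ that contains $k$ and on which $|V-V(k)|\le h$. By Lemma~\ref{as}(i), $|B|=O(\ln n)$, so that $B\subset D_n$. The same lemma shows that $V(a-1)>V(k)+h$ if $a-1\in S$, and that $V(b+1)<V(k)-h$ if $b+1\in S$. When these sites belong to $S$, the quantities
\[
L_k^S-L_k^B\le\Pi_{a-1,k}L_{a-1},\qquad R_k^S-R_k^B\le\Pi_{k,b+1}R_{b+1},\qquad\Pi_{a-1,k}R_k^B
\]
are therefore at most $1/n$. In particular $\beta_k^B\sim\beta_k^S$.

By Proposition~\ref{eig}(i), the walk killed outside $B$ has largest eigenvalue $\theta\ge1-(1+o(1))/(2\beta_k^S)$. Take a unit eigenvector of the symmetrized matrix, and let $z\in B$ be a site where its modulus is largest. The spectral decomposition gives
\begin{equation}\label{stay}
p_m(z,z)\ge\theta^m/|B|\qquad\text{for all even }m.
\end{equation}

By \eqref{times} and the pigeonhole principle, for $y\le y'$ in $D_n$ there is $m=(y'-y)/v+o(n)$ with $p_m(y,y')\ge c/n$. Together with \eqref{rev}, this provides times $m_1,m_2$ such that
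\[
p_{m_1}(0,z)\,p_{m_2}(z,x)\ge e^{-U(0,z)-U(z,x)-O(\ln n)},\qquad m_1+m_2=\frac{x^+}v+o(n).
\]
The number $n-m_1-m_2$ is equivalent to $n'$, and it is even because $x\equiv n\pmod2$. We insert a loop of this length at $z$. By \eqref{stay} and $|V(z)-V(k)|\le h$,
\[
-\ln p_n(0,x)\le U(0,k)+U(k,x)+(1+o(1))\frac{n'}{2\beta_k^S}+O(\ln n)=(1+o(1))J_n .
\]
This proves Theorem~\ref{T1} for $x\ge-n^{\nu_0}$.

\subsection{The limit law}

For the rest of this section we are in the non-lattice case. Write $S(x)$ for the set $S$, and let $\Phi_{m,x}$ be the function $\Phi_n$ with $n'$ replaced by $m$. Define
\[
\bar J(m,x)=\min_{k\in S(x)}\Bigl\{\mu\dist(k,[0,x])+\frac m{2\beta_k^{S(x)}}\Bigr\},
\]
where $[0,x]$ means $[x,0]$ if $x<0$, and non-integer $x$ are rounded down. This quantity increases with $m$, and decreases with $x\ge0$.

\begin{lemma}\label{law}
If $t:=m/(2y)\to\infty$ and $|x|+dy\ge t^{\kappa/2}$, then
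\[
-\ln\PP[\bar J(m,x)>y]\sim\Phi_{m,x}(y).
\]
\end{lemma}

\begin{proof}
Let $f(k)=1-\mu\dist(k,[0,x])/y$ and $I^*=\{k\in S:f(k)>0\}$. The event says that $\beta_k^S<t/f(k)$ for all $k\in I^*$. The function $f$ is concave with maximum $1$, and
\[
|I^*|=|x|+\frac{dy}\mu+O(1),\qquad\sum_{k\in I^*}f(k)^\kappa=|x|+\frac{dy}{\mu(\kappa+1)}+O(1).
\]
Cut $I^*$ into $r$ intervals $I_1,\dots,I_r$ of nearly equal lengths. By Harris' inequality and by independence, the probability lies between
\[
\prod_{j=1}^r\PP\Bigl[\max_{k\in I_j}\beta_k<\frac t{\max_{I_j}f}\Bigr]\qquad\text{and}\qquad\prod_{j=2}^{r-1}\PP\Bigl[M(I_j)<\frac t{\min_{I_j}f}\Bigr].
\]
All the thresholds lie in $[t,Crt]$, so Proposition~\ref{max} applies for fixed $r$. The resulting Riemann sums differ from $\sum f^\kappa$ by $O(|I^*|/r)$, and $A_0t^{-\kappa}\sum f^\kappa\sim\Phi_{m,x}(y)$. Let $r\to\infty$.
\end{proof}

The law of large numbers $V(k)=-\mu k+o(|k|)$ gives, for $x\ge0$ and every fixed $\eps>0$,
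\begin{equation}\label{sandwich}
(1-\eps)\bar J(n',(1+\eps)x)-O(1)\le J_n\le(1+\eps)\bar J(n',(1-\eps)x)+O(1).
\end{equation}
Multiplying $m$, $x$ and $y$ by factors $1+O(\eps)$ changes $\Phi_{m,x}(y)$ by a factor of the same form. So Theorem~\ref{T1} and Lemma~\ref{law} prove Theorem~\ref{T2}(i) when $x\ge0$ satisfies \eqref{range}.

If $x<0$ and $|x|=O(n^{\kappa/(\kappa+1)})$, we use instead the identity $k^-+(k-x)^+=|x|+\dist(k,[x,0])$. It gives
\[
J_n=\mu|x|+(1+o(1))\bar J(n,x)+o(n^{\kappa/(\kappa+1)}).
\]
By Lemma~\ref{law}, $\bar J(n,x)/n^{\kappa/(\kappa+1)}$ and its inverse are tight, and the result follows again.

Passing to subsequences, we are left with $\kappa\le1$ and $x>n^\kappa(\ln n)^{-3}$. The solutions of $\Phi_n(y)=\text{const}$ are then of order $nx^{-1/\kappa}$, which tends to infinity and is $O((\ln n)^{3/\kappa})$. So we must show that $Ax(\LL_n/n')^\kappa\Rightarrow\ee$.

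Let $I_1=[0,x]$ and $I_2=[-\sqrt x,x+\sqrt x]$, and let $q_j$ be the probability in \eqref{twosided} for $I=I_j$. Deleting excursions to the left shortens hitting times, so $q_1\le e^{-\LL_n}$. In the other direction, $q_2$ bounds the probability of staying in $I_2$ up to time $n$. Any other contributing path backtracks by $\sqrt x$ from $0$ or from the right end of $I_2$. By \eqref{basic} and Lemma~\ref{as}(i),
\[
q_1\le e^{-\LL_n}\le q_2+e^{-c\sqrt x}.
\]

For $I=I_1$ and $I=I_2$, Propositions~\ref{max} and~\ref{eig} give $Ax(2\tau_1(I))^{-\kappa}\Rightarrow\ee$. By \eqref{twosided} and \eqref{taus}, it now suffices to check that, in probability,
\[
2W(I)=n-n'+o(n)\qquad\text{and}\qquad\sigma(I)=o(n).
\]
For $\kappa<1$ both follow from \eqref{sumL}.

Let $\kappa=1$, so that $A=2C_K$. Put $t=x(\ln x)^{-3}$, $\ell=\lceil(\ln x)^2\rceil$ and $L_k'=L_k^{[k-\ell,k]}$. By \eqref{KG} and \eqref{long}, the sum $\sum_{k\in I}(L_k'\wedge t)$ has mean equivalent to $C_Kx\ln x$. Its variance is $O(x\ell t)=o(x^2)$. The same holds if we omit the first $\ell$ terms, and then the sum is a lower bound for $W(I)$.

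For the upper bound, $\sum_{k\in I}(L_k-L_k')\to0$ in probability by \eqref{long}. Also $\sum_{k\in I}(L_k-t)^+$ is $O(x\ln\ln x)$ in probability, as one sees by truncating $L_k$ at $x\ln x$. Hence $2W(I)\sim Ax\ln x\sim n-n'$ in probability.

Finally, Lemma~\ref{tail} and independence give $\EE[\beta_k^IR_k^I;\,\beta_k^I\le Kx]\le CKx$ for every $K$. Since $M(I)/x$ is tight, \eqref{taus} shows that $x^{-2}\sum\tau_i^2$ is tight. Therefore $\sigma(I)/x$ is tight, and $x=o(n)$. This proves Theorem~\ref{T2}(i).

\subsection{The almost sure envelopes}

Let $x\sim wn^\nu$ as in Theorem~\ref{T2}(ii). Lemma~\ref{law} applies whenever $\Phi_{m,x}(y)$ lies between two fixed powers of $\ln n$.

Take $n_i=\lfloor(1+\eps)^i\rfloor$ and $n_i\le n\le n_{i+1}$. By Theorem~\ref{T1}, \eqref{sandwich} and monotonicity, $\LL_n$ is bounded above and below, up to factors $1+O(\eps)$, by two variables $\bar J(m,\bar x)$ depending only on $i$. Their parameters are within factors $1+O(\eps)$ of $n'$ and $x$. By Lemma~\ref{law},
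\[
\PP[\Phi_{m,\bar x}(\bar J)>(1+\eps)\ln i]=i^{-1-\eps+o(1)},\qquad\PP[\Phi_{m,\bar x}(\bar J)\le i^{-\gamma}]\sim i^{-\gamma}.
\]
The Borel--Cantelli lemma shows that the upper limit in the theorem is at most $1$, and that the lower limit is infinite for every $\gamma>1$.

Next take $n_i=\lfloor\exp(i^{1+\eps})\rfloor$. At $n=n_i$, let $\bar J_i=\bar J(n',(1+\eps)x)$, and define $y_i$ by $\Phi_{n',(1+\eps)x}(y_i)=(1-\eps^2)\ln i$. Then $\sum_i\PP[\bar J_i>y_i]=\infty$. Let $t_i,f_i,I_i^*$ be as in the proof of Lemma~\ref{law}, and let $N_i=|I_i^*|$. We have $t_i^\kappa\asymp N_i/\ln i$, and $N_i=n_i^{\nu'}(\ln i)^{O(1)}$ for a fixed $\nu'>0$. In particular $N_i/N_{i-1}\ge\exp(ci^\eps)$.

Remove from $\beta_k^S$ the terms $\Pi_{j,j'}$ with $j'-j\ge(\ln N_i)^2$. Let $E_i$ be the event that what remains is less than $t_i/f_i(k)$ for all $k\in I_i^*$ with $|k|>3N_{i-1}$. This event contains $\{\bar J_i>y_i\}$, and for large $i$ it depends only on the $\rho_j$ with $2N_{i-1}<|j|\le2N_i$. Hence infinitely many $E_i$ occur.

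By Lemma~\ref{as}, the removed terms add up to at most $1$, and $\beta_k=o(t_i)$ for $|k|\le3N_{i-1}$. So $\bar J_i\ge(1-o(1))y_i$ on $E_i$. Since $\ln\ln n_i\sim(1+\eps)\ln i$, \eqref{sandwich} shows that the upper limit is at least $1-O(\eps)$.

Finally, fix $K$ and let $N$ satisfy \eqref{io}. If $d=0$ or $\nu\ge\frac\kappa{\kappa+1}$, choose $n$ with $x\sim3N$. Then $\LL_n\le y:=Cn(KN\ln N)^{-1/\kappa}$, and $dy=O(x)$. Otherwise, use \eqref{io} on a side where $S$ is unbounded, and choose $n\sim N(KN\ln N)^{1/\kappa}$. Then $\LL_n\le y:=CN$, and $x=o(y)$. In both cases $\Phi_n(y)\le C/(K\ln n)$, with $C$ independent of $K$. So the lower limit vanishes for $\gamma\le1$, and Theorem~\ref{T2} is proved. \qed

\section{Backtracking}\label{s6}

Here $x>0$, and the target is $-x$. For an integer $K\ge1$ put
\[
F_K(x)=\frac{\Pi_{-x,0}}{(1+\rho_0)Kx}\prod_{j=-x}^{-1}\Po^j[T_{j+1}\le K].
\]
The product is a lower bound for $\Po^{-x}[T_0\le Kx]$, and $\pi(-x)/\pi(0)\ge\Pi_{-x,0}/(1+\rho_0)$. By reversibility,
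\begin{equation}\label{F}
\Po[X_m=-x]\ge F_K(x)\quad\text{for some }m\le Kx.
\end{equation}
Let $\phi_K=\ln\Po[T_1\le K]$. Then $-\ln(1+\rho_0)\le\phi_K\le0$, and $\phi_K\uparrow0$ whenever $T_1<\infty$ $\Po$-a.s.

\subsection{Quenched backtracking}

By \eqref{basic}, $\Po[T_{-x}<\infty]\le\Pi_{-x,0}R=e^{-\mu x+o(x)}$. By the ergodic theorem, $x^{-1}\ln F_K(x)\to-\mu+\EE[\phi_K]$, and $\EE[\phi_K]\to0$ as $K\to\infty$. Since $Kx\le n$ eventually, \eqref{F} proves the quenched statement for $T_{-x}$.

Now let $n^{\nu_0}<x=o(n)$ and $x\equiv n\pmod2$. With $m$ as in \eqref{F},
\[
\Po[X_n=-x]\ge\Po[X_{n-m}=0]\,F_K(x).
\]
The first factor is $e^{-o(x)}$. This follows from the case of Theorem~\ref{T1} already proved, and from \eqref{sizeJ} with a slightly smaller $\nu_0$. Hence $-\ln\Po[X_n=-x]$ and $-\ln\Po[X_n\le-x]$ are both equivalent to $\mu x$. As $\nu_0>\frac\kappa{\kappa+1}$ can be arbitrarily close to $\frac\kappa{\kappa+1}$, the quenched part of Theorem~\ref{T3} follows.

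For the target $-x$ we always have $J_n\ge V(-x)$. Choosing $k\in[-n^{\nu_0},0]$ as in the proof of \eqref{sizeJ} gives $J_n\le V(-x)+o(x)$. So $J_n\sim\mu x$, and the proof of Theorem~\ref{T1} is complete. \qed

\subsection{Annealed backtracking}

Let $s$ minimize $\EE[\rho_0^s]$ over $[0,1]$. Then $0<s<\kappa$, and by \eqref{basic}
\[
\PA[T_{-x}<\infty]\le\EE[(\Pi_{-x,0}R)^s]=\EE[R^s]\,e^{-\mu_ax}.
\]

For the lower bound, let $\hat\PP$ be the i.i.d.\ law obtained by tilting each site by $\rho_i^se^{\mu_a}$, and let $\hat\mu=-\hat\EE[\ln\rho_0]$. Minimality of $s$ gives $\hat\mu\ge0$ and $(1-s)\hat\mu=0$. In particular $T_1<\infty$ a.s.\ in the tilted environment \cite{Sol}, so $\hat\EE[\phi_K]\to0$. The relative entropy per site is $\mu_a-s\hat\mu$, and $F_K(x)$ depends on at most $x+K+1$ sites. Jensen's inequality yields
\[
\liminf_{x\to\infty}\frac1x\ln\EE[F_K(x)]\ge-\hat\mu+\hat\EE[\phi_K]-(\mu_a-s\hat\mu)=-\mu_a+\hat\EE[\phi_K].
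\]
By \eqref{F}, this proves the annealed statement for $T_{-x}$.

For the position, the environments on $(-x,\infty)$ and $(-\infty,-x]$ are independent, so that
\[
\PA[X_n\le-x]\ge\PA[T_{-x}\le n]\,\PA[T_1>n].
\]
It suffices to show that $\PA[T_1>n]\ge n^{-C}$. Choose $\delta>0$ with $\PP[\ln\rho_0>\delta]>0$, and let $\ell=\lceil\delta^{-1}\ln(2n)\rceil$. With probability at least $n^{-C}$ we have $\ln\rho_j>\delta$ for all $-\ell<j\le0$. On this event the walk goes straight to $-\ell$ with probability at least $2^{-\ell}$. Each excursion from $-\ell$ then reaches $1$ with probability at most $e^{V(-\ell)}\le1/(2n)$. This proves the claim, and Theorem~\ref{T3}. \qed

\section{Speedup}\label{s7}

Let $\kappa<1$. The functions $g_q$ and $g_a$ are of type (B), and $\Lambda_*(u)=N_{g_*}(1/u)$. By Proposition~\ref{key}, $\Lambda_*(u)\asymp u^\kappa$ as $u\to0$. In the non-lattice case,
\begin{equation}\label{Lam}
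\Lambda_q(u)\sim A_0\Gamma(\kappa)\Gamma(1-\kappa)u^\kappa,\qquad\Lambda_a(u)\sim\kappa\Lambda_q(u).
\end{equation}
In \eqref{intrep} we have $h(y)=y/(1+y)$ or $h(y)=y/(1+y)^2$. Both satisfy $|h(y)|\le|y|\wedge1$ on the right half-plane. Hence $\Lambda_*$ extends analytically to $\{\operatorname{Re}u>0\}$, with $|\Lambda_*(u)|\le C|u|^\kappa$. The same formula shows that $\Lambda_q$ is increasing, and that $\Lambda_q(bu)\le b\Lambda_q(u)$ for $b\ge1$.

\subsection{The Laplace transform of the hitting time}

Let $\Psi(x,u)=\Eo[(1-u)^{(T_x-x)/2}]$, with or without reflection. It is nonincreasing in both $x$ and $u$.

\begin{proposition}\label{laplace}
If $u\to0$ and $xu^\kappa\to\infty$, then $-\ln\EE[\Psi(x,u)]\sim x\Lambda_a(u)$, and $-\ln\Psi(x,u)\sim x\Lambda_q(u)$ in probability. For $\PP$-a.e.\ $\omega$, the second relation holds along every such sequence with $xu^\kappa/\ln\ln(1/u)\to\infty$.
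\end{proposition}

\begin{proof}
Let $\ell=\lfloor u^{-\delta}\rfloor$, where $\delta<\kappa\wedge\delta_0$ is small. Then $\ell=o(x)$ and $\ell u^\kappa\to0$. By monotonicity we may take $x=m\ell$. Put $B_i=[i\ell,(i+1)\ell)$ and
\[
Y_i=\ln(1+uW(B_i)),\qquad\xi_i=u\ell+\ell\ln(1+u\eta(B_i))+\ln(1+u\alpha_{i\ell}).
\]

With a reflection at $a\le0$, \eqref{gf} gives $\Psi=Q_{[a,0)}(u)/Q_{[a,x)}(u)$. Directly from the definition of $Q$,
\[
\prod_{i<m}Q_{B_i}(u)\le\frac{Q_{[a,x)}(u)}{Q_{[a,0)}(u)}\le\prod_{i<m}Q_{B_i}(u)(1+u\alpha_{i\ell}).
\]
Indeed, an interval contained neither in $[a,0)$ nor in a block contains some pair $\{i\ell-1,i\ell\}$, and disjoint intervals cannot share such a pair. By \eqref{taus},
\[
Y_i-u\ell\le\ln Q_{B_i}(u)\le Y_i+\ell\ln(1+u\eta(B_i)).
\]
Taking $a=0$, or letting $a\to-\infty$, we obtain
\begin{equation}\label{blocks}
\sum_{i<m}(Y_i-u\ell)\le-\ln\Psi(m\ell,u)\le\sum_{i<m}(Y_i+\xi_i).
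\end{equation}

The $Y_i$ are i.i.d., and the $\xi_i$ are stationary. By Proposition~\ref{key}(ii),
\[
\EE[Y_0]\sim\ell\Lambda_q(u),\qquad 1-\EE[e^{-Y_0}]\sim\ell\Lambda_a(u).
\]
Since $\EE[\eta(B_0)^p]\le\ell^4$, and $\alpha_0\le LR$ has a finite moment of order $\kappa-\delta/2$,
\[
\EE[\xi_0]\le u\ell+C\ell^5u^p+Cu^{\kappa-\delta/2}\le C\ell u^{\kappa+\delta/2}
\]
for small $\delta$.

All the $Y_i$ and $\xi_i$ increase with the $\rho_j$. So \eqref{blocks} and the inequalities of Harris and Jensen give
\[
\EE[e^{-Y_0}]^me^{-m\EE[\xi_0]}\le\EE[\Psi]\le\EE[e^{-Y_0}]^me^{mu\ell}.
\]
This proves the annealed statement.

For the quenched statements, \eqref{sumL} gives $\EE[Y_0^2e^{\kappa Y_0/2}]\le C\ell u^\kappa$. Hence $\EE[e^{s(Y_0-\EE Y_0)}]\le\exp(Cs^2\ell u^\kappa)$ for $|s|\le\kappa/2$. The maximal inequality for nonnegative supermartingales yields, for $\eps>0$,
\[
\PP\Bigl[\exists m\ge m_0:\ \Bigl|\sum_{i<m}(Y_i-\EE Y_0)\Bigr|>\eps m\ell u^\kappa\Bigr]\le2\exp(-c_\eps m_0\ell u^\kappa).
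\]
The maximal ergodic inequality yields
\[
\PP\Bigl[\exists m\ge1:\ \sum_{i<m}\xi_i>\eps m\ell u^\kappa\Bigr]\le Cu^{\delta/2}/\eps.
\]
With \eqref{blocks}, these two bounds give convergence in probability. They are summable along $u=(1+\eps)^{-j}$ if $m_0\ell u^\kappa\ge(2/c_\eps)\ln j$. So a.s., for all large $j$ and all such $m$, we have $-\ln\Psi(m\ell,u)=(1+O(\eps))m\ell\Lambda_q(u)$. Monotonicity and the bound $\Lambda_q(bu)\le b\Lambda_q(u)$ extend this to intermediate values of $u$. Let $\eps\to0$ along a sequence.
\end{proof}

\subsection{Quenched and annealed speedup}

Let $t=(n/x)^{1/(1-\kappa)}$ and $r=r_n$. Then $t\to\infty$ and $r=n/t=xt^{-\kappa}$. It suffices to prove \eqref{spa} and \eqref{spq} along a subsequence of any given subsequence.

By Montel's theorem, we may assume that $t^\kappa\Lambda_*(\theta/t)$ converges, locally uniformly in $\operatorname{Re}\theta>0$, to an analytic function $\Lambda(\theta)$. It satisfies $\Lambda(\theta)\asymp\theta^\kappa$ on $(0,\infty)$. Since $t^\kappa\Lambda_*(\theta/t)\le C\theta^\kappa$,
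\begin{equation}\label{Ilim}
\II_*/r\to\mathcal J(1),\qquad\text{where }\mathcal J(b)=\sup_{\theta>0}\{\Lambda(\theta)-b\theta/2\}\in(0,\infty).
\end{equation}
This gives $\II_*\asymp r$. With \eqref{Lam}, it also gives the explicit constants in Theorem~\ref{T4}.

Let $P$ and $E$ refer to the annealed or the quenched law. Apply Proposition~\ref{laplace} with $u=1-e^{-\theta/t}$, and note that $x/t=o(r)$. For all $\theta>0$,
\[
\frac1r\ln E\Bigl[\exp\Bigl(-\frac{\theta r}2\cdot\frac{T_x}n\Bigr)\Bigr]\to-\Lambda(\theta).
\]
In the quenched case this holds a.s.\ if $r/\ln\ln n\to\infty$, because $t\le n$. Without that condition it holds a.s.\ along a further subsequence, first for rational $\theta$ and then for all $\theta$ by monotonicity.

We now follow the G\"artner--Ellis argument. Markov's inequality gives $P[T_x\le n]\le e^{-r(\mathcal J(1)+o(1))}$. The function $\Lambda$ is concave, differentiable and of order $\theta^\kappa$. So for $b\in(0,1)$ there is $\theta>0$ with $\Lambda'(\theta)=b/2$. Under the law tilted by $\exp(-\theta rT_x/(2n))$, Chernoff's bound shows that $T_x/n\to b$ in probability. Therefore
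\[
P[T_x\le n]\ge e^{-r(\Lambda(\theta)-b\theta/2+o(1))}=e^{-r(\mathcal J(b)+o(1))}.
\]
As $\mathcal J$ is convex and finite on $(0,\infty)$, it is continuous. Letting $b\uparrow1$ proves the statements for $T_x$.

For the position, $\{X_n\ge x\}\subset\{T_x\le n\}$. Under the annealed law, independence of the environments on $(-\infty,x)$ and $[x,\infty)$ gives
\[
\PA[X_n\ge x]\ge\PA[T_x\le n]\,\PA[T_{-1}=\infty].
\]
Under the quenched law, with $x'=x+\lceil\sqrt x\rceil$,
\[
\Po[X_n\ge x]\ge\Po[T_{x'}\le n]\,\Po^{x'}[T_x=\infty].
\]
The last factor tends to $1$ by \eqref{basic} and Lemma~\ref{as}(i). By \eqref{Ilim}, replacing $x$ by $x'$ changes $\II_q$ by $o(r)$. The same arguments apply with reflection.

Finally, suppose that $r=o(\ln\ln n)$. By Propositions~\ref{poly} and~\ref{eig}(i), for large $n$,
\[
\Po[T_x\le n]\le\Pto[T_x\le n]\le P[2\mathcal G_1\le n]\le\frac{n}{M([0,x))-2}.
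\]
Take $N$ satisfying \eqref{io} with $K=1$, and $n=\lceil(2N)^{1/\kappa}\rceil$. Then $x\ge n^\kappa\ge2N$, and the right-hand side is at most $C(\ln n)^{-1/\kappa}$. Thus $\limsup(-\ln\Po[T_x\le n])/r=\infty$ a.s., and \eqref{spq} fails. This completes the proof of Theorem~\ref{T4}. \qed

\end{document}
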